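\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Pump-independent frequency conversion of a cross-polarized linear wave at an optical event horizon in a logarithmically tapered waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflection of a probe pulse by a cross-polarized soliton is studied analytically in a birefringent waveguide whose differential group delay varies as the logarithm of the distance. Solitons of different wavelengths meet the probe at different places, but always at the same relative velocity. The resonance condition then gives an idler frequency that is strictly independent of the soliton wavelength, for any dispersion of the two modes. For parabolic probe dispersion, we prove that a long device translates the probe spectrum rigidly, with an explicit efficiency that includes cross two-photon absorption. One taper is enough to cancel the 10~nm drift reported over 350~nm of pump tuning in a uniform silicon waveguide. A fixed chain of tapers and delays covers any finite tuning range and, without absorption, reaches an efficiency arbitrarily close to one. We show that a fundamental soliton in a uniform waveguide cannot combine these properties.
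\end{abstract}

\maketitle

A soliton in a Kerr waveguide carries a refractive index barrier with it. Through cross-phase modulation (XPM), a weak probe of nearly the same group velocity rebounds from this barrier and leaves as an idler at a new frequency \cite{Yulin,Skryabin}. The process is known as an optical event horizon \cite{Philbin,Webb}, or as temporal reflection \cite{Plansinis}, and it is a candidate for frequency converters \cite{Tartara} and all-optical switches \cite{Demircan}. Its frequency shift is a Doppler shift. It therefore changes whenever the pump is tuned, because the velocity of the soliton changes.

The reflection coefficient of a soliton is known in closed form \cite{Choudhary}, and the effect has been observed on a chip \cite{Chip}. Orthogonal polarizations were used in fibers in Ref.~\cite{Efimov}, and their conversion efficiency was analyzed in Ref.~\cite{MasArabi}. Ciret and Gorza \cite{CG} exploited the very different dispersions of the TE and TM modes of a silicon wire, and found an idler drift of only 10~nm for 350~nm of pump tuning. We know of no flatter response. Other studies have treated axially varying fibers \cite{Kudlinski}, Raman-decelerated solitons \cite{Zhang} and breathing pumps \cite{Torres}, and interface trajectories have been designed for pulse shaping \cite{DExelle}. The idea closest to ours comes from atom optics, where a mirror moving as the square root of time stops particles of any velocity emitted from one point \cite{Schmidt}.

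In this paper, we remove the drift with a passive waveguide in which nothing is adjusted when the pump is tuned. We derive the only group-delay taper that does so in one reflection, and prove that it converts a probe pulse as predicted. The conflict between a stable idler and a high efficiency, which we quantify for uniform waveguides, then disappears. The work is entirely analytical.

Let $t$ be the retarded time of the TE mode at a fixed reference frequency. A TE soliton of carrier $\omega_s$, launched at $z=t=0$, follows $t=\sigma z$. Its slowness $\sigma(\omega_s)$ is an arbitrary function, with $\beta_s=d\sigma/d\omega_s<0$. A TM wave detuned by $\Omega$ from the probe carrier has the wavenumber $d(z)\Omega+D(\Omega)$, up to a constant, with $D(0)=D'(0)=0$. For now, the taper is taken to modify only the differential group delay per unit length $d(z)$. The idler detuning $\Omega_i\neq\Omega$ obeys the resonance condition \cite{Skryabin,CG}
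\begin{equation}
D(\Omega_i)+(d-\sigma)\Omega_i=D(\Omega)+(d-\sigma)\Omega,
\label{res}
\end{equation}
where $d$ is evaluated at the collision.

Let $T(z)$ be the accumulated delay of the probe carrier, so that $T'=d$. The component $\Omega$ of a probe pulse is located at $t=T+D'(\Omega)z$, and it meets the soliton where $\sigma-D'(\Omega)=T/z$. Their relative slowness at that point is
\begin{equation}
c=d+D'(\Omega)-\sigma=T'(z)-T(z)/z .
\label{c}
\end{equation}
The right-hand side depends only on where the collision occurs. Equation~(\ref{res}) becomes
\begin{equation}
\frac{D(\Omega)-D(\Omega_i)}{\Omega-\Omega_i}=D'(\Omega)-c .
\label{chord}
\end{equation}
The idler is thus the same for all pumps that collide in a given section if and only if $c$ is constant there. Since Eq.~(\ref{c}) reads $(T/z)'=c/z$, this means
\begin{equation}
d(z)=c\ln z+\mathrm{const},\qquad T(z)=z\,[d(z)-c].
\label{log}
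\end{equation}
The pump has then dropped out of Eq.~(\ref{chord}), to all orders in the dispersion of both modes. The probe trajectory crosses the fan of soliton trajectories at a constant relative slope, much as an equiangular spiral crosses its radii.

This ray argument gives no efficiency and ignores the spreading of the probe. It also does not prevent the idler from hitting the soliton again. To settle these points we turn to the wave equation, with a parabolic and normal probe dispersion $D=\beta\Omega^2/2$, $\beta>0$. We write $c=\beta k$ with $k>0$, so that Eq.~(\ref{chord}) gives $\Omega_i=\Omega-2k$. In the soliton frame $x=t-\sigma z$, the complex conjugate $\psi$ of a weak TM envelope obeys
\begin{equation}
i\partial_z\psi=\Big[(d-\sigma)p+\frac{\beta}{2}p^2+V\Big]\psi,\qquad p=-i\partial_x .
\label{wave}
\end{equation}
This is the probe equation of Ref.~\cite{CG}, linearized, at second order in the dispersion and without the shock term. Linear probe loss is an overall factor and has been removed. The barrier is $V=2\gamma_x^*P$, where $P$ is the pump power and $\gamma_x$ the XPM coefficient. Cross two-photon absorption makes $\mathrm{Im}\,V\le0$, so the evolution does not increase the $L^2$ norm $\|\psi\|$.

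We assume that $V$ is a smooth function of $z/z_1$ and $x$, where $z_1$ sets the scale of the device. We also assume that $V$ and its derivatives in $z/z_1$ decay exponentially in $|x|$. A lossless fundamental soliton is an exact example:
\begin{equation}
P=\frac{|\beta_s|}{\gamma T_0^2}\,\mathrm{sech}^2\frac{x}{T_0},
\label{sol}
\end{equation}
where $\gamma$ is the Kerr coefficient of the TE mode. All its parameters may depend on $\omega_s$. The dependence on $z/z_1$ allows for a pump that slowly weakens or broadens.

At fixed $z$, the stationary scattering state $u$ is defined by
\begin{equation}
(K+V)u=0,\qquad K=\tfrac{\beta}{2}(p^2-k^2),
\label{stat}
\end{equation}
with $u\sim e^{ikx}+re^{-ikx}$ at $-\infty$ and $u\sim\tau e^{ikx}$ at $+\infty$. The flux $\mathrm{Im}(u^*u')$ does not increase with $x$. The Jost solution that equals $e^{ikx}$ at $+\infty$ therefore has an incident amplitude of modulus at least one. Hence $u$ exists, it depends smoothly on $z/z_1$, and $|r|^2+|\tau|^2\le1$. We write $R=|r|^2$.

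Consider first what a uniform waveguide can do. There $k=\Omega-(\sigma-d)/\beta$ depends on the pump, and the shift is $2k$. Define $A$ and $B$ by $u=A+B$ and $u'=ik(A-B)$. Set $\varrho=B/A=se^{i\theta}$ and $U=2V/\beta=U_1-iU_2$, with $U_2\ge0$. The flux $k(|A|^2-|B|^2)$ is positive, so $s<1$, and Eq.~(\ref{stat}) gives
\[
\varrho'=-2ik\varrho+\frac{iU}{2k}(1+\varrho)^2 .
\]
It follows that, almost everywhere,
\begin{align*}
-2ks'&=-U_1(1-s^2)\sin\theta-U_2[2s+(1+s^2)\cos\theta]\\
&\le\sqrt{|U|^2(1-s^2)^2+4s^2U_2^2}-2sU_2\\
&\le|U|(1-s^2).
\end{align*}
Integrating from $s(+\infty)=0$ to $s(-\infty)=|r|$ yields $\mathrm{artanh}\sqrt R\le\int|V|dx/(\beta k)$. For real barriers this is Visser's bound \cite{Visser}. The soliton (\ref{sol}) has $\int|V|dx=4|\gamma_x\beta_s|/(\gamma T_0)$, while $|dk/d\omega_s|=|\beta_s|/\beta$. Both dispersion coefficients cancel, leaving
\begin{equation}
\left|\frac{d\ln|\Omega-\Omega_i|}{d\omega_s}\right|\ge\frac{\gamma T_0}{4|\gamma_x|}\,\mathrm{artanh}\sqrt R .
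\label{nogo}
\end{equation}
Lowering $|\beta_s|/\beta$ steadies the idler, but it weakens the barrier in the same proportion. As an example, take the values of Ref.~\cite{CG}: $\mathrm{Re}\,\gamma=220$ and $\gamma_x=66+7i$ in W$^{-1}$m$^{-1}$, and $T_0=102$~fs at 2000~nm. At $R=0.9$, the shift produced by a fundamental soliton must change by at least 7\% per nanometer of pump tuning, whatever the dispersion.

We now specify the tapered device. Let $Y_*\approx4.92$ be the larger zero of the strictly convex function
\begin{equation}
g(y)=y\ln y-2y+2,
\end{equation}
whose other zero is $y=1$. Choose $1<Y\le Y_*$ and a number $N$ of tapers. Set $W=k\ln Y$, $z_j=Y^{j-1}z_1$ and $L=z_{N+1}$. Each pair of a probe component and a pump receives the label $\nu=\Omega-\sigma/\beta$. We choose $\nu_0$ and $N$ so that all labels lie in $(\nu_0,\nu_N)$, where $\nu_j=\nu_0+jW$. The delay profile is
\begin{equation}
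\frac{T(z)}{\beta}=
\begin{cases}
(k-\nu_N)z-kz_1, & 0\le z<z_1,\\
z\,[k\ln(z/z_j)-\nu_j], & z_j\le z<z_{j+1}.
\end{cases}
\label{T}
\end{equation}
The probe is launched $\beta kz_1$ ahead of the pump, whatever $\omega_s$, into a uniform lead-in followed by tapers of the form (\ref{log}). For $N=1$, both $T$ and $d$ are continuous. For $N>1$, $T$ jumps by $(N-1)\beta Wz_1$ at $z_1$, and by $-2\beta Wz_j$ at $z_j$ for $2\le j\le N$. Each jump is a fixed polarization delay line, which translates $\psi$ with no interaction. The device ends at $L$ without a jump.

For $V=0$, the solution with spectrum $f$ is
\begin{align}
F[f]&=\frac{1}{\sqrt{2\pi}}\int f(\Omega)\,e^{i\Omega x+i\Theta(z,\Omega)}\,d\Omega,\nonumber\\
\Theta&=\Omega(\sigma z-T)-\beta\Omega^2z/2 .
\label{free}
\end{align}
In taper $j$, the component $\Omega$ is located at
\begin{equation}
x_0=-\partial_\Omega\Theta=\beta z\,[\nu-\nu_j+k\ln(z/z_j)] .
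\label{x0}
\end{equation}
It crosses the soliton in this taper exactly when $\nu_{j-1}<\nu<\nu_j$, and it does so at
\begin{equation}
z_c(\Omega)=z_j\,e^{(\nu_j-\nu)/k}.
\label{zc}
\end{equation}

\emph{Theorem. Fix $\beta$, $k$, $Y$, $N$ and a smooth, compactly supported spectrum $f$. Consider any family of pumps that satisfy the assumptions on $V$ with common constants, and whose labels on the support of $f$ stay in a compact subset of $(\nu_0,\nu_N)$. Let $\psi$ solve Eq.~(\ref{wave}) with $\psi=F[f]$ at $z=0$. Then, at $z=L$,}
\begin{equation}
\big\|\psi-F[\tau f]-F[f_i]\big\|\to0\qquad(z_1\to\infty),
\label{main}
\end{equation}
\emph{uniformly over the family, where}
\begin{equation}
f_i(\Omega-2k)=-i\,r\,f(\Omega)\,e^{2i\beta k^2z_c(\Omega)} .
\label{idler}
\end{equation}
\emph{Here $r$ and $\tau$ are evaluated at $z_c(\Omega)$ and at the fixed detuning $k$. For $N=1$ the error is $O(z_1^{-1/2})$.}

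To prove this, suppose first that the labels stay in a compact subset of one window $(\nu_{j-1},\nu_j)$. Write $\psi_0=F[f]$, $\psi_\tau=F[\tau f]$ and $\psi_i=F[f_i]$. As an integral over the incident frequency $\Omega$, the idler $\psi_i$ has the phase $(\Omega-2k)x+\Theta_i$, where
\begin{equation}
\Theta_i=\Theta(z,\Omega-2k)+2\beta k^2z_c(\Omega).
\end{equation}
From Eq.~(\ref{free}) and $dz_c/d\Omega=-z_c/k$, we obtain
\begin{align}
\Theta_i&=\Theta+2kx_0-2\beta k^2(z-z_c),\label{ph}\\
x_i&=-\partial_\Omega\Theta_i=x_0-2\beta k(z-z_c),\label{xi}\\
\partial^2_\Omega\Theta_i&=\beta(2z_c-z).\label{curv}
\end{align}
The rescaled phases $\Theta/z_1$ and $\Theta_i/z_1$ depend on $z$ and $z_1$ only through $z/z_1$. They form a bounded family of smooth functions of $\Omega$.

We use two standard estimates, both uniform over such families \cite{Hormander}. (i) If $x_0$ keeps one sign on the support of $f$, with $|x_0|\ge\epsilon z_1$, repeated integration by parts bounds $\psi_0$ and $\psi_\tau$ by $C_n(z_1+|x|)^{-n}$ for every $n$. The bound holds for $|x|\le\epsilon z_1/2$ and on the whole half-line opposite to $x_0$. The same applies to $x_i$ and $\psi_i$. (ii) If $\phi$ has a single, nondegenerate critical point, then $\int a\,e^{iz_1\phi}d\Omega$ equals
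\[
\sqrt{\frac{2\pi}{z_1|\phi''|}}\;a\,e^{iz_1\phi+i(\pi/4)\,\mathrm{sgn}\,\phi''}
\]
at that point, up to an error $O(z_1^{-3/2}\|a\|_{C^4})$.

Before taper $j$, the probe stays away from the soliton. In the lead-in, $x_0=\beta[(\nu-\nu_N)z-k(z_1-z)]<0$. In a taper $m<j$, Eq.~(\ref{x0}) gives $x_0>0$ because $\nu>\nu_m$. By (i) and the decay of $V$, the norm $\|V\psi_0\|$ is smaller than any inverse power of $z_1$. Since the evolution is a contraction, Duhamel's formula shows that the same is true of $\|\psi-\psi_0\|$ at the entrance of taper $j$.

Inside taper $j$, put $y=z/z_c$, so that $1/Y<y<Y$. Equations (\ref{x0}) and (\ref{xi}) become
\begin{equation}
x_0=\beta kz\ln y,\qquad x_i=\beta kz_c\,g(y).
\label{rays}
\end{equation}
Because $Y\le Y_*$, the two vanish only at $y=1$ and have opposite signs elsewhere. This is what excludes a second collision. At each $z$, both phases therefore have the single critical point
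\[
\Omega_c=\sigma/\beta+\nu_j-k\ln(z/z_j).
\]
There $\Theta=\Theta_i=\Phi\equiv\beta z\Omega_c^2/2$, by Eq.~(\ref{ph}). The second derivatives are $-\beta z$ for $\Theta$ and $+\beta z$ for $\Theta_i$, by Eq.~(\ref{curv}). The group-velocity-matched detuning is
\begin{equation}
\Omega_V=(\sigma-d)/\beta=\Omega_c-k .
\end{equation}
We apply (ii), counting the factors $e^{i\Omega x}$ as part of the amplitude. This gives
\begin{align}
(\psi_0,\psi_\tau,\psi_i)&\simeq\alpha\,e^{i\Omega_Vx}\,(e^{ikx},\ \tau e^{ikx},\ re^{-ikx}),\label{local}\\
\alpha&=(\beta z)^{-1/2}e^{i\Phi-i\pi/4}f(\Omega_c).\nonumber
\end{align}
The factor $-i$ in Eq.~(\ref{idler}) compensates for the opposite curvature of $\Theta_i$. The errors in Eq.~(\ref{local}) and in its first $x$ derivative are $O(z_1^{-3/2}(1+x^4))$. The essential point is that the same $k$ appears at every $z$ and for every pump.

Let $\chi(x)$ be a smooth step from 0 to 1, with $\chi'$ compactly supported. The function
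\[
v=u-(1-\chi)(e^{ikx}+re^{-ikx})-\chi\tau e^{ikx}
\]
decays exponentially, and so does its derivative in $z/z_1$. We take as an approximate solution
\begin{equation}
\tilde\psi=(1-\chi)(\psi_0+\psi_i)+\chi\psi_\tau+\alpha\,e^{i\Omega_Vx}v .
\label{ansatz}
\end{equation}
Equation~(\ref{wave}) can be written $\mathcal L\psi=0$, with
\[
\mathcal L=i\partial_z-\tfrac\beta2(p-\Omega_V)^2+\tfrac\beta2\Omega_V^2-V .
\]
For a free solution $F$,
\[
\mathcal L(\chi F)=-\tfrac\beta2[(p-\Omega_V)^2,\chi]F-V\chi F .
\]
This contains only $F$ and $\partial_xF$, multiplied by the localized functions $\chi'$, $\chi''$ and $V\chi$. We may therefore substitute $F\simeq\alpha e^{i\Omega_Vx}h$ from Eq.~(\ref{local}), where $Kh=0$. In $L^2$, the result is
\[
\mathcal L(\chi F)=-\alpha e^{i\Omega_Vx}(K+V)(\chi h)+O(z_1^{-3/2}),
\]
and likewise with $1-\chi$ in place of $\chi$.

For the last term of Eq.~(\ref{ansatz}), we use $\Omega_c'=\Omega_V'=-k/z$, which gives $\Phi'=\beta(\Omega_V^2-k^2)/2$. Every other $z$ derivative costs a factor $1/z_1$, and $\alpha=O(z_1^{-1/2})$. Hence
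\[
\mathcal L(\alpha e^{i\Omega_Vx}v)=-\alpha e^{i\Omega_Vx}(K+V)v+O(z_1^{-3/2}).
\]
The leading terms add up to $-\alpha e^{i\Omega_Vx}(K+V)u$, which vanishes by Eq.~(\ref{stat}). Thus $\|\mathcal L\tilde\psi\|=O(z_1^{-3/2})$. Over the length $O(z_1)$ of the taper, Duhamel's formula gives an error $O(z_1^{-1/2})$.

At both ends of the taper, $\Omega_c$ is outside the support of $f$, so $\alpha=0$. At the entrance $x_0<0<x_i$, and (i) reduces $\tilde\psi$ to $\psi_0$. At the exit $x_i<0<x_0$, and (i) reduces it to $\psi_\tau+\psi_i$. In any later taper $m>j$ we have $\nu<\nu_m-W$, so Eqs.~(\ref{x0}) and (\ref{xi}) give $x_i<x_0<0$. By (i), both waves then propagate freely up to $L$. This establishes Eq.~(\ref{main}) with error $O(z_1^{-1/2})$ for one window, and in particular for $N=1$.

For $N>1$, we cut out of $f$, smoothly, neighborhoods of width $\delta$ around the labels $\nu_1,\dots,\nu_{N-1}$. The part removed has norm $O(\delta^{1/2})$. The exact evolution and the map $f\mapsto\tau f+f_i$ are linear, with norms at most 1 and 2. The rest of $f$ is a sum of $N$ spectra of the kind already treated. The total error is at most $C\delta^{1/2}+C_\delta z_1^{-1/2}$, uniformly in the pump. Letting $z_1\to\infty$ and then $\delta\to0$ completes the proof. $\square$

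For a probe band narrower than $2k$, the idler and the transmitted probe have disjoint spectra. For a stationary pump, the limiting idler power spectrum is
\begin{equation}
|f_i(\Omega)|^2=R\,|f(\Omega+2k)|^2 .
\label{spec}
\end{equation}
Its position and shape are the same for every pump wavelength. The pump sets only the spectral phase and the overall factor $R$, and $R$ does not depend on the soliton velocity. A uniform horizon mirrors the probe spectrum about $\Omega_V$, whereas the taper translates it without inversion. A bounded error in the launch delay only changes the phase of $f$ and leaves Eq.~(\ref{spec}) intact.

For the soliton (\ref{sol}) and real $\gamma_x>0$, Eq.~(\ref{stat}) is the P\"oschl--Teller problem, for which \cite{Landau,Choudhary}
\begin{equation}
\frac{R}{1-R}=\frac{\cosh^2\big(\pi\sqrt{b-1/4}\big)}{\sinh^2(\pi kT_0)},\qquad b=\frac{4\gamma_x|\beta_s|}{\gamma\beta}.
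\label{R}
\end{equation}
Now prescribe any closed tuning interval in the anomalous region, any shift $2k$, any duration $T_0$ and any $\eta>0$. A small enough $\beta$ makes $R>1-\eta$ on the whole interval. A finite $N$ then covers all the labels, and a large enough $z_1$ makes the error in Eq.~(\ref{main}) smaller than $\eta$. One fixed device thus gives nearly complete conversion with arbitrarily small drift, which Eq.~(\ref{nogo}) forbids in a uniform waveguide. The price is length. A label range $\Delta\nu$ needs $L/z_1>e^{\Delta\nu/k}$. No profile obeying Eq.~(\ref{log}) does better, since each sweeps the labels at the rate $k/z$.

The requirement is mild for the waveguide of Ref.~\cite{CG}. Its 25~nm shift corresponds to $k\approx12.5$~nm in wavelength units. Its 10~nm drift means that $\sigma/\beta$ spans about 5~nm as the pump is tuned from 1750 to 2100~nm. One taper accepts a label range of up to $k\ln Y_*=1.59\,k\approx20$~nm. It therefore cancels the drift over the full 350~nm without any delay line, and leaves almost 15~nm for the probe band. A 5~nm probe band needs $L\approx2.2\,z_1$. The efficiency remains that of the uniform waveguide at the same $k$.

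Two extensions follow at the level of the resonance condition, and we claim no efficiency for them. The first concerns a real width taper, which modifies every dispersion coefficient. Suppose that, for each pump frequency $\omega\in[\omega_-,\omega_+]$, some cross section $S(\omega)$ makes the target idler resonant with the probe carrier. Assume that $S$ is continuous and that the relative slowness there is $c(\omega)>0$. After a lead-in of section $S(\omega_+)$ and length $z_1$, we place $S(\omega)$ at $z=Z(\omega)$. The launch delay is set so that the pump $\omega_+$ meets the probe at $Z(\omega_+)=z_1$. Differentiating the condition that the pump $\omega$ meets it at $Z(\omega)$ gives $cZ'=\int_0^Z\beta_s\,dz$. For $\mu=-Z'$, this reads
\begin{align}
c(\omega)\mu(\omega)={}&z_1|\beta_s(S(\omega_+),\omega)|\nonumber\\
&+\int_\omega^{\omega_+}|\beta_s(S(\omega'),\omega)|\,\mu(\omega')\,d\omega' .
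\end{align}
The Neumann series of this linear Volterra equation converges and has positive terms. Hence $Z$ is monotonic and defines a taper in which every pump meets the probe at its resonant cross section. Further collisions must be checked case by case.

The second concerns a continuous probe, which meets the soliton everywhere and is not covered by the theorem. Take two uniform sections with parabolic dispersion and matched detunings $\Omega_V$ and $\Omega_V-k$. If $0<\Omega-\Omega_V<k$, light reflected in the first section returns to the soliton in the second. The two reflections map $\Omega$ to $2\Omega_V-\Omega$ and then to $\Omega-2k$. As in a pentaprism, the doubly reflected line does not depend on the pump.

In conclusion, a logarithmic taper of the differential group delay makes the idler of a cross-polarized event horizon independent of the soliton wavelength. This holds for arbitrary dispersion at the level of the resonance condition. For parabolic probe dispersion we have proved it for the full wave field, together with the efficiency, over any finite tuning range. The theorem is asymptotic in the device length, and we have not evaluated its constants for a particular chip. It assumes a weak pulsed probe, and it neglects soliton recoil, the Raman effect and free carriers. Within this model, the stability of the idler no longer has to be paid for in conversion efficiency.

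\end{document}
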